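\documentclass[a4paper,reqno]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ol}{\overline}

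\title{A short proof of global existence for a stochastic system\\ of signed Coulomb charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Brownian particles in the plane which carry charges $\pm1$ and interact through the Coulomb force. Van Meurs, Peletier and Slangen proved that, below an explicit threshold for the interaction strength, this system has a global weak solution in which every collision involves exactly two opposite charges. We give a short, self-contained proof of a slightly stronger statement. It rests on a Lyapunov function, a weighted sum over all subsets of particles, which bounds the drift in expectation without any localization. The solution is then obtained by a single passage to the limit. We also give a short proof that collisions have positive probability, and we derive the mean-field limit.
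\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{SDE}
 dX^i_t=\sigma\,dB^i_t+\gamma\sum_{j=1}^N b^ib^jK(X^i_t-X^j_t)\,dt,\qquad i=1,\dots,N.
\end{equation}
Here $X^i_t\in\R^2$ is the position of particle $i$, $b^i\in\{\pm1\}$ is its sign, the $B^i$ are independent planar Brownian motions, $\sigma,\gamma>0$, and
\[
 K(x):=\frac{x}{|x|^2}\quad(x\ne0),\qquad K(0):=0.
\]
The force and the noise scale in the same way, and their balance is measured by
\[
 \kappa:=\frac{2\gamma}{\sigma^2}.
\]
Opposite charges attract each other and can collide. To construct a solution one therefore has to show that the drift is integrable along paths which run into its singularity. Van Meurs, Peletier and Slangen \cite{vMPS} did so for $\kappa<1$. Our purpose is to give a simpler proof of their theorem.

\subsection{Related literature}

The construction in \cite{vMPS} adapts the one of Fournier and Jourdain \cite{FJ} for the Keller--Segel system, in which all particles attract each other. It has four stages:
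\begin{enumerate}
 \item The kernel is smoothed at a scale $\e$, and the drift is switched off when two equal charges come within a distance of order $1/\ell$. This gives a bound on the drift which depends on $\ell$.
 \item The limit $\e\to0$ is taken for all $\ell$ at once, so that the limits are consistent and live on one probability space.
 \item These limits are glued into a solution up to a stopping time.
 \item A backward induction over subsets of particles, each step of which is a comparison with a Bessel process, shows that this stopping time is infinite.
\end{enumerate}
For the details of stages 2--4, \cite{vMPS} refers to \cite[Lemma 14, Theorem 7, Lemma 15]{FJ}.

For the Keller--Segel system there are also constructions by Dirichlet forms \cite{CP,FT} and by excursion theory \cite{Tardy}. The latter gives uniqueness in law, and its author suggests that the method may extend to signed particles. Van Meurs and Tardy \cite{vMT} prove strong well-posedness, for every $\gamma>0$, of the variant of \eqref{SDE} in which colliding particles are removed. They also give a streamlined, quantitative version of the argument in \cite{vMPS} that collisions occur. Because of the removal, they do not need to continue a pair through its collision. We know of no other proof of the existence theorem for \eqref{SDE} itself.

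\subsection{Main results}

We prove all three main theorems of \cite{vMPS}. Informally, they read as follows.
\begin{enumerate}[label=(\roman*)]
 \item\label{r:ex} (Theorem \ref{t:ex}) For $\kappa<1$ there is a global weak solution. Its drift is integrable, and equal charges never meet. Hence every collision is between exactly two opposite charges.
 \item\label{r:coll} (Theorem \ref{t:coll}) For every $\kappa>0$ and every weak solution with distinct initial positions, any given pair of opposite charges collides before any given time with positive probability.
 \item\label{r:mf} (Theorem \ref{t:mf}) If $N\gamma\to\ol\gamma<\frac12\sigma^2$, then the empirical measures converge along a subsequence to a weak solution of
 \begin{equation}\label{PDE}
  \partial_t\rho^\pm\pm\ol\gamma\operatorname{div}\bigl[\rho^\pm K*(\rho^+-\rho^-)\bigr]=\frac{\sigma^2}2\Delta\rho^\pm.
 \end{equation}
\end{enumerate}
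Each statement is a little stronger than its counterpart in \cite{vMPS}. In \ref{r:ex} the negative moments of the distances are finite in expectation rather than almost surely, in \ref{r:coll} the pair is prescribed, and in \ref{r:mf} there is no condition on the proportions of the two signs.

\subsection{Outline of the proof}

For a set $I$ of particles, let $r_I$ be the distance from the configuration to the subspace on which these particles coincide. Take $\kappa<\alpha<1$. Applying the generator to $r_I^\alpha$ gives a positive term of order $r_I^{\alpha-2}$ and an error caused by the particles outside $I$. The error matters only when an outside particle $k$ is close to $I$. But then $r_{I\cup\{k\}}$ is small, so the positive term of $I\cup\{k\}$ is large and can absorb the error if it is given enough weight. The set of all particles has no error. This leads to
\[
 V=\sum_{|I|\ge2}w_{|I|}\,r_I^\alpha,
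\]
with rapidly increasing weights $w_n$. Lemma \ref{l:V} shows that the generator applied to $V$ dominates $|x^i-x^j|^{\alpha-2}$ for all $i\ne j$, at every configuration of distinct points.

This one inequality replaces the stages listed above. It remains true when the drift is multiplied by a factor in $[0,1]$. We can therefore approximate \eqref{SDE} with a single cut-off and take a single limit, which is global from the start. The absence of collisions between equal charges plays no role in the construction. We prove it afterwards, without induction, by looking at the set of \emph{all} particles present at a collision. For \ref{r:coll} we use a barrier function near a configuration with one collision.

\subsection{Discussion}

The new ingredient is Lemma \ref{l:V}. Several other ingredients are borrowed.
\begin{itemize}
 \item The quantities $r_I$ and the computation in Lemma \ref{l:cluster} come from \cite{FJ} and, with signs, from \cite{vMPS}. So does the device of multiplying the whole drift by a cut-off.
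 \item The recursion for $w_n$ is an analytic counterpart of the backward induction in \cite{FJ}. Functions built from clusters with a hierarchy of constants are also familiar from $N$-body scattering \cite{Graf}.
 \item Classifying a collision by the exact set of particles involved is done in \cite{FT,vMT}. The use of a logarithm to exclude a collision is McKean's argument \cite{McKean}.
 \item The bounds in Lemma \ref{l:bounds}\ref{b:mom},\ref{b:pair} and the compactness arguments, including the one for \ref{r:mf}, follow \cite{FJ,vMPS}. Our simplifications concern \ref{r:ex} and \ref{r:coll}; we include \ref{r:mf} for completeness.
\end{itemize}
No result of these papers is used without proof. We rely only on textbook stochastic calculus \cite{RY} and weak convergence theory. We do not address uniqueness.

Section \ref{s:prel} contains the notation and two short lemmas. Sections \ref{s:coll}, \ref{s:ex} and \ref{s:mf} treat collisions, existence and the mean-field limit. Section \ref{s:ex} does not depend on Section \ref{s:coll}.

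\section{Preliminaries}\label{s:prel}

For $\bx=(x^1,\dots,x^N)\in(\R^2)^N$ and $\bb\in\{\pm1\}^N$, set
\[
 F^i(\bx):=\sum_{j=1}^Nb^ib^jK(x^i-x^j),\qquad
 D(\bx):=\min_{i\ne j}|x^i-x^j|,\qquad
 \cE:=\{D>0\}.
\]
Note that $|F|\le N^2/D$. For $\theta\ge0$ we write
\[
 \cA_\theta:=\Delta+\theta F\cdot\nabla,
\]
so that the generator of \eqref{SDE} on $\cE$ is $\frac{\sigma^2}2\cA_\kappa$.

\begin{defn}[Weak solution]
A weak solution of \eqref{SDE} consists of a filtered probability space, a $2N$-dimensional $(\cF_t)$-Brownian motion $\bB$, $\cF_0$-measurable signs $\bb$ and a continuous adapted process $\bX$ such that, almost surely and for all $t$ in the time interval considered,
\[
 \int_0^t|F(\bX_s)|\,ds<\infty,\qquad
 \bX_t=\bX_0+\sigma\bB_t+\gamma\int_0^tF(\bX_s)\,ds.
\]
Its initial condition is the law of $(\bX_0,\bb)$.
\end{defn}

Allowing random signs lets one existence theorem serve both for fixed $N$ and for the mean-field limit. Permutations act on positions and signs together.

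\subsection{Clusters}

Let $I\subset\{1,\dots,N\}$ have $n\ge2$ elements, and let $x^I:=\frac1n\sum_{i\in I}x^i$. We define the size $r_I\ge0$ of the cluster $I$ and its separation $s_I$ from the other particles by
\begin{equation}\label{rs}
 r_I^2:=\sum_{i\in I}|x^i-x^I|^2=\min_{y\in\R^2}\sum_{i\in I}|x^i-y|^2,\qquad
 s_I:=\min_{i\in I,\,k\notin I}|x^i-x^k|,
\end{equation}
with $s_I:=\infty$ if $n=N$. We also set
\[
 \nu_I(\theta):=2(n-2)+\frac\theta2\Bigl(\Bigl(\sum_{i\in I}b^i\Bigr)^2-n\Bigr).
\]
Then
\begin{equation}\label{nu}
 \nu_{\{i,j\}}(\theta)=\theta b^ib^j,\qquad\text{and}\qquad
 \nu_I(\theta)\ge\tfrac32n-4\ge\tfrac12\quad\text{if }n\ge3\text{ and }\theta\le1.
\end{equation}

\begin{lem}[The generator on a cluster]\label{l:cluster}
There is a function $e_I$ with $|e_I|\le N^2r_I/s_I$ such that on $\cE$, for all $a\in\R$ and $\theta\ge0$,
\[
 \cA_\theta r_I^a=a\,r_I^{a-2}\bigl(a+\nu_I(\theta)+\theta e_I\bigr),\qquad
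 \cA_\theta\log r_I=r_I^{-2}\bigl(\nu_I(\theta)+\theta e_I\bigr).
\]
\end{lem}

\begin{proof}
We have $r_I=|P\bx|$, where $(P\bx)^i:=(x^i-x^I)\one_{\{i\in I\}}$ is an orthogonal projection of rank $2n-2$. Hence $\nabla r_I=P\bx/r_I$ and $\Delta r_I=(2n-3)/r_I$. Since $K$ is odd and $x\cdot K(x)=1$ for $x\ne0$,
\[
 F\cdot P\bx=\sum_{i,j\in I,\ i<j}b^ib^j+e_I,\qquad
 e_I:=\sum_{i\in I,\,k\notin I}b^ib^k\,(x^i-x^I)\cdot K(x^i-x^k).
\]
The first sum equals $\frac12((\sum_{i\in I}b^i)^2-n)$, and each term of $e_I$ is at most $r_I/s_I$ in absolute value. The chain rule gives both formulas.
\end{proof}

\subsection{Tightness}

Path spaces carry the topology of locally uniform convergence.

\begin{lem}\label{l:tight}
Let $p>1$ and $Z^k_t=Z^k_0+\sigma B^k_t+\int_0^th^k_s\,ds$, where the $B^k$ are Brownian motions in $\R^d$. If $(Z^k_0)_k$ is tight and $\sup_k\E\int_0^T|h^k_t|^p\,dt<\infty$ for every $T$, then $(Z^k)_k$ is tight in $C([0,\infty);\R^d)$.
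\end{lem}

\begin{proof}
For $s<t\le T$ we have $|\int_s^th^k_u\,du|\le(t-s)^{1-1/p}\|h^k\|_{L^p(0,T)}$. Markov's inequality and the Arzel\`a--Ascoli theorem show that the integral terms are tight. The other two terms are tight as well.
\end{proof}

\section{Collisions have positive probability}\label{s:coll}

The following theorem contains \cite[Theorem 3.1]{vMPS}.

\begin{thm}[Collisions]\label{t:coll}
Let $N\ge2$ and $T,\sigma,\gamma>0$. Let $\bb$ be deterministic with $b^i=-b^j$ for some $i,j$, and let $\bX$ be a weak solution on $[0,T]$. If $\P(\bX_0\in\cE)>0$, then
\[
 \P\bigl(X^i_t=X^j_t\text{ for some }t\in[0,T]\bigr)>0.
\]
In particular, $\P(\inf_{0\le t\le T}D(\bX_t)=0)>0$ for every initial condition.
\end{thm}

\begin{proof}
The last claim is trivial if $D(\bX_0)=0$ a.s., so it follows from the first. We may assume that $I:=\{i,j\}=\{1,2\}$.
\smallskip

\textbf{Step 1:} A barrier. Choose a configuration $\bz$ in which $z^1=z^2$ is the only coincidence. Take $0<a<\min\{\kappa,2\}$ and set
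\[
 f(\bx):=r_I(\bx)^a+|\bx-\bz|^2.
\]
Let $U$ be the open ball with centre $\bz$ and small radius $R$. On $\ol U$ we have $r_I\le R$, and all distances other than $|x^1-x^2|$ are bounded below uniformly in $R$. By Lemma \ref{l:cluster} and \eqref{nu}, on $\ol U\cap\cE$,
\[
 \cA_\kappa r_I^a=a\,r_I^{a-2}\bigl(a-\kappa+O(R)\bigr)\le-\tfrac12a(\kappa-a)R^{a-2}.
\]
Moreover, $\cA_\kappa|\bx-\bz|^2=4N+2\kappa F\cdot(\bx-\bz)=O(1)$, because the pair $\{1,2\}$ contributes exactly $-1$ to $F\cdot(\bx-\bz)$. We can thus fix $R$ so that $\frac{\sigma^2}2\cA_\kappa f\le-1$ on $\ol U\cap\cE$. Set $\lambda:=\min\{R^2,T/2\}$ and $G:=\{f<\lambda/2\}$. The set $G$ is open and $\bz\in G\subset U$.
\smallskip

\textbf{Step 2:} The event $H:=\{\bX_{T/2}\in G\}$ has positive probability. The drift is bounded until $D(\bX_t)$ first falls to $\e>0$ or below. By Girsanov's theorem there are a measure $\Q$, equivalent to $\P$ and equal to it on $\cF_0$, and a $\Q$-Brownian motion $\tilde\bB$ such that $\bX=\bX_0+\sigma\tilde\bB$ up to that time. Therefore
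\[
 \Q(H)\ge\P\Bigl(\min_{t\le T/2}D(\bX_0+\sigma\bB_t)>\e,\ \ \bX_0+\sigma\bB_{T/2}\in G\Bigr).
\]
Planar Brownian motion does not hit points, so as $\e\downarrow0$ the right-hand side tends to $\P(\bX_0\in\cE,\ \bX_0+\sigma\bB_{T/2}\in G)>0$. Hence $\Q(H)>0$ for small $\e$, and $\P(H)>0$.
\smallskip

\textbf{Step 3:} Conclusion. Suppose that a.s.\ $X^1_t\ne X^2_t$ for all $t\le T$. Let $\tau:=T\wedge\inf\{t\ge T/2:\bX_t\notin U\}$. On $H$ the path stays in $\ol U\cap\cE$ during $[T/2,\tau]$. By It\^o's formula and Step 1, the bounded process
\[
 Y_t:=\one_H\bigl(f(\bX_{t\wedge\tau})+t\wedge\tau-T/2\bigr),\qquad T/2\le t\le T,
\]
is a supermartingale. On $H$, either $\tau=T$ or $f(\bX_\tau)\ge R^2$, so $Y_T\ge\lambda\one_H$. Since $Y_{T/2}\le\frac\lambda2\one_H$, this contradicts $\P(H)>0$.
\end{proof}

\section{Global existence}\label{s:ex}

\begin{thm}[Global weak solutions]\label{t:ex}
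Let $N\ge2$ and $0<\gamma<\frac12\sigma^2$. Let $(\bX_0,\bb)$ be random, with $\bX_0\in\cE$ a.s.\ and $\E|\bX_0|<\infty$. Then \eqref{SDE} has a weak solution on $[0,\infty)$ with this initial condition and the following properties, for all $T>0$.
\begin{enumerate}[label=(\roman*)]
 \item\label{e:sym} Every permutation which preserves the law of $(\bX_0,\bb)$ preserves the law of $(\bX,\bb)$, and $\sup_{t\le T}\E|\bX_t|<\infty$.
 \item\label{e:int} For all $i\ne j$ and $\kappa<\alpha\le3$,
 \[
  \E\int_0^T|X^i_t-X^j_t|^{\alpha-2}\,dt<\infty.
 \]
 \item\label{e:same} Almost surely, $\inf_{0\le t\le T}|X^i_t-X^j_t|>0$ for all $i\ne j$ with $b^i=b^j$.
 \item\label{e:unif} If $\kappa(N-1)<\alpha<1$ and $\delta:=\alpha\sigma^2-2\gamma(N-1)$, then
 \begin{equation}\label{unif}
  \frac1{N(N-1)}\sum_{i\ne j}\E\int_0^T|X^i_t-X^j_t|^{\alpha-2}\,dt
  \le\frac2{\alpha\delta}\Bigl(1+\frac54\sigma^2T+\frac1N\sum_{i=1}^N\E|X^i_0|\Bigr).
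 \end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
For deterministic $\bb$ this contains \cite[Theorem 4.1]{vMPS}. Property \ref{e:sym} gives the exchangeability among equal charges stated there. The bound \eqref{unif} appears there with $2\sqrt2/\beta_0$ in place of $2$, where $\beta_0\le\frac12$ is a lower bound for the proportion of each sign. By \ref{e:int} with $\alpha=1$, each pair force is integrable separately.
\end{rem}

The proof of the theorem follows two lemmas. The first is deterministic and is the main step.

\begin{lem}[Lyapunov function]\label{l:V}
Let $\kappa<\alpha<1$. There are weights $w_2,\dots,w_N>0$, depending only on $N,\kappa,\alpha$, such that $V:=\sum_{|I|\ge2}w_{|I|}r_I^\alpha$ satisfies
\[
 \cA_\theta V\ge\tfrac12\alpha(\alpha-\kappa)\,D^{\alpha-2}\qquad\text{on }\cE
\]
for all $\theta\in[0,\kappa]$ and all $\bb\in\{\pm1\}^N$.
\end{lem}

\begin{proof}
Set $c:=\alpha(\alpha-\kappa)$. By \eqref{nu} we have $\nu_I(\theta)\ge-\kappa$ for every $I$, so Lemma \ref{l:cluster} gives
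\begin{equation}\label{one}
 \cA_\theta r_I^\alpha\ge c\,r_I^{\alpha-2}-N^2\frac{r_I^\alpha}{r_Is_I}.
\end{equation}
Let $m_n:=\min_{|I|=n}r_I$ for $2\le n\le N$, and $m_{N+1}:=\infty$. Note that $m_2=D/\sqrt2$.

Take $I$ with $|I|=n<N$. By \eqref{rs}, $r_I$ increases with $I$, so $\min\{r_I,s_I\}\ge m_2$. Let $k\notin I$ attain the minimum in $s_I$. Using $y=x^I$ in \eqref{rs} for the set $I\cup\{k\}$, we find
\[
 m_{n+1}\le r_{I\cup\{k\}}\le r_I+|x^k-x^I|\le2r_I+s_I\le3\max\{r_I,s_I\}.
\]
Since $0<\alpha<1$, it follows that
\[
 \frac{r_I^\alpha}{r_Is_I}\le\frac{\max\{r_I,s_I\}^{\alpha-1}}{\min\{r_I,s_I\}}\le3\,m_2^{-1}m_{n+1}^{\alpha-1}.
\]
For $n=N$ the error term in \eqref{one} vanishes, and so does $m_{N+1}^{\alpha-1}$. Summing \eqref{one} over all $I$ with $n$ elements, we obtain with $C:=3N^22^N$
\begin{equation}\label{level}
 \cA_\theta\sum_{|I|=n}r_I^\alpha\ge c\,m_n^{\alpha-2}-C\,m_2^{-1}m_{n+1}^{\alpha-1},\qquad 2\le n\le N.
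\end{equation}

Now put $w_2:=1$. Given $w_n$, Young's inequality with the conjugate exponents $2-\alpha$ and $\frac{2-\alpha}{1-\alpha}$ provides $w_{n+1}>0$ such that
\[
 Cw_n\,u^{-1}v^{\alpha-1}\le\frac c{2N}u^{\alpha-2}+c\,w_{n+1}v^{\alpha-2}\qquad\text{for all }u,v\in(0,\infty].
\]
Multiply \eqref{level} by $w_n$ and sum over $n$. The sum telescopes:
\[
 \cA_\theta V\ge\sum_{n=2}^N\Bigl(c\,w_nm_n^{\alpha-2}-c\,w_{n+1}m_{n+1}^{\alpha-2}-\frac c{2N}m_2^{\alpha-2}\Bigr)
 \ge\frac c2m_2^{\alpha-2}\ge\frac c2D^{\alpha-2}.\qedhere
\]
\end{proof}

For $\e>0$ let $\chi_\e:=\min\{1,(D/\e-1)_+\}$. The field $\chi_\e F$ is bounded and Lipschitz, so
\begin{equation}\label{SDEe}
 \bX^\e_t=\bX_0+\sigma\bB_t+\gamma\int_0^t(\chi_\e F)(\bX^\e_s)\,ds
\end{equation}
has a unique strong solution. Its generator at $\bx$ is $\frac{\sigma^2}2\cA_\theta$ with $\theta=\kappa\chi_\e(\bx)\in[0,\kappa]$. By uniqueness, $\bX^\e$ has the symmetry property in Theorem \ref{t:ex}\ref{e:sym}. By Girsanov's theorem it stays in $\cE$ a.s., as independent planar Brownian motions do.

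\begin{lem}[Uniform bounds]\label{l:bounds}
In the setting of Theorem \ref{t:ex}, let $\phi(x):=\sqrt{1+|x|^2}$. For all $T>0$:
\begin{enumerate}[label=(\alph*)]
 \item\label{b:mom} $\displaystyle\frac1N\sum_{i}\E\phi(X^{\e,i}_T)\le1+\frac1N\sum_i\E|X^i_0|+\Bigl(\sigma^2+\frac{\gamma(N-1)}2\Bigr)T$ for all $\e>0$;
 \item\label{b:D} $\displaystyle\sup_{\e>0}\E\int_0^TD(\bX^\e_t)^{\alpha-2}\,dt<\infty$ for $\kappa<\alpha<1$;
 \item\label{b:pair} if $\kappa(N-1)<\alpha<1$, then every $\bX^\e$ satisfies \eqref{unif}.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Proof of \ref{b:mom}.} Let $\Psi(\bx):=\sum_i\phi(x^i)$. The Hessian of $\phi$ has its eigenvalues in $(0,1]$. Hence $\Delta\Psi\le2N$ and
\[
 F\cdot\nabla\Psi=\sum_{i<j}b^ib^jK(x^i-x^j)\cdot\bigl(\nabla\phi(x^i)-\nabla\phi(x^j)\bigr)\le\frac{N(N-1)}2.
\]
It\^o's formula and $\phi(x)\le1+|x|$ give \ref{b:mom}.
\smallskip

\textbf{Proof of \ref{b:D}.} Let $g\ge0$ be continuous with at most linear growth. Suppose that $g$ is $C^2$ on $\cE$ and that $\cA_\theta g\ge h\ge0$ there for all $\theta\in[0,\kappa]$. Then
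\begin{equation}\label{Dynkin}
 \frac{\sigma^2}2\,\E\int_0^Th(\bX^\e_t)\,dt\le\E g(\bX^\e_T).
\end{equation}
Indeed, It\^o's formula gives this with $T$ replaced by $T\wedge\tau_k$, where $\tau_k$ is the first time at which $D(\bX^\e_t)\le1/k$ or $|\bX^\e_t|\ge k$. As $k\to\infty$ we have $\tau_k\uparrow\infty$. We use monotone convergence on the left and dominated convergence on the right, noting that $\sup_{t\le T}|\bX^\e_t|$ is integrable because the drift is bounded.

Take $g=V$ from Lemma \ref{l:V}. Since $V\le C'\Psi$ for some constant $C'$, \ref{b:D} follows from \ref{b:mom}.
\smallskip

\textbf{Proof of \ref{b:pair}.} Let $g:=\sum_{i\ne j}|x^i-x^j|^\alpha$ and $S:=\sum_{i\ne j}|x^i-x^j|^{\alpha-2}$, with sums over ordered pairs. Then $\Delta g=2\alpha^2S$. By the inequality $u^{\alpha-1}v^{-1}\le\frac{1-\alpha}{2-\alpha}u^{\alpha-2}+\frac1{2-\alpha}v^{\alpha-2}$,
\[
 |F\cdot\nabla g|\le2\alpha\sum_i\sum_{j\ne i}\sum_{k\ne i}|x^i-x^j|^{\alpha-1}|x^i-x^k|^{-1}\le2\alpha(N-1)S.
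\]
Thus $\frac{\sigma^2}2\cA_\theta g\ge\alpha\delta S$. Moreover $g\le2(N-1)\Psi$, since $|x-y|^\alpha\le\phi(x)+\phi(y)$. Now \eqref{unif} follows from \eqref{Dynkin}, \ref{b:mom} and $2\gamma(N-1)<\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
\textbf{Step 1:} The limit $\e\to0$. Fix $\alpha_0\in(\kappa,1)$ and let $p:=2-\alpha_0>1$. By Lemma \ref{l:bounds}\ref{b:D}, the drifts $(\chi_\e F)(\bX^\e)$ are bounded in $L^p(dt\otimes\P)$ on every $[0,T]$. By Lemma \ref{l:tight}, the triples $(\bX^\e,\bB,\bb)$ are tight. By Skorokhod's representation theorem, along a sequence $\e\to0$ there are copies of these triples which converge a.s.\ to a limit $(\bX,\bB,\bb)$.

The initial law and the permutation symmetry pass to the limit. So does the independence of $(\bB_{t+s}-\bB_t)_{s\ge0}$ from $\bb$ and $(\bX_s,\bB_s)_{s\le t}$. Hence $\bB$ is a Brownian motion for the filtration generated by the limit.

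By Fatou's lemma, $\bX$ satisfies all the bounds of Lemma \ref{l:bounds}. This proves \ref{e:sym}, \ref{e:unif}, and \ref{e:int} for $\alpha<1$. For $1\le\alpha\le3$, \ref{e:int} follows from $u^{\alpha-2}\le u^{\alpha_0-2}+u$. In particular,
\begin{equation}\label{ae}
 \text{almost surely, }\bX_t\in\cE\text{ for almost every }t.
\end{equation}
Whenever $\bX_t\in\cE$, we have $(\chi_\e F)(\bX^\e_t)\to F(\bX_t)$. Being bounded in $L^p$, the drifts therefore converge in $L^1(dt\otimes\P)$ on every $[0,T]$. Passing to the limit in \eqref{SDEe} shows that $\bX$ is a global weak solution.
\smallskip

\textbf{Step 2:} Proof of \ref{e:same}. By conditioning, we may assume that $\bb$ is deterministic. Let $I$ contain two particles of equal sign. By \eqref{nu}, $\nu_I(\kappa)\ge\nu:=\min\{\kappa,\frac12\}>0$. Lemma \ref{l:cluster} then gives
\begin{equation}\label{log}
 \cA_\kappa\log r_I\ge\frac\nu{r_I^2}-\frac{N^2}{r_Is_I}\ge-\frac{N^4}{4\nu\,s_I^2}\qquad\text{on }\cE.
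\end{equation}
Fix a rational $q\ge0$ and let $\zeta:=\inf\{t\ge q:r_I(\bX_t)=0\}$. On $\{\zeta>q\}$, It\^o's formula, \eqref{ae} and \eqref{log} yield
\[
 \log r_I(\bX_t)\ge\log r_I(\bX_q)+M_t-\frac{\sigma^2N^4}{8\nu}\int_q^t\frac{du}{s_I(\bX_u)^2},\qquad q\le t<\zeta,
\]
where $M$ is a continuous local martingale on $[q,\zeta)$. On the event
\begin{equation}\label{null}
 \bigl\{q<\zeta<\infty\ \text{ and }\ s_I(\bX_u)>0\text{ for all }u\in[q,\zeta]\bigr\}
\end{equation}
the integral stays bounded, so $M_t\to-\infty$ as $t\uparrow\zeta$. But $M$ is a time-changed Brownian motion, so a.s.\ it does not tend to $-\infty$. Hence \eqref{null} is a null event. We discard these countably many events, for all $I$ and $q$.

Suppose now that two equal charges meet at a time $t$, necessarily with $t>0$. Let $I$ be the set of all particles located at the meeting point at that time. Then $r_I(\bX_t)=0<s_I(\bX_t)$, and by continuity $s_I(\bX_u)>0$ for $u$ near $t$. The set $\{u:r_I(\bX_u)>0\}$ is open, and it is dense by \eqref{ae}. It therefore contains a rational $q<t$ with $s_I(\bX_u)>0$ on $[q,t]$. For this $q$ we have $q<\zeta\le t$, so \eqref{null} occurs, which we have excluded. Thus equal charges never meet, and \ref{e:same} follows from the continuity of the paths.
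\end{proof}

\section{The mean-field limit}\label{s:mf}

We regard a particle as a point $y=(x,b)$ of $\R^2_\pm:=\R^2\times\{\pm1\}$. Derivatives act on $x$ only. Fix $\sigma$ and let $\gamma=\gamma_N$ satisfy
\[
 N\gamma_N\to\ol\gamma\in(0,\tfrac12\sigma^2).
\]
For each $N$, let $(X^{N,i}_0,b^{N,i})_{i\le N}$ be exchangeable with a.s.\ distinct positions, and assume that $\sup_N\E|X^{N,1}_0|<\infty$. For $N$ large, let $\bX^N$ be the exchangeable solution given by Theorem \ref{t:ex}, and let
\[
 L^N:=\frac1N\sum_{i=1}^N\delta_{(X^{N,i},\,b^{N,i})}\in\cP\bigl(C([0,\infty);\R^2_\pm)\bigr).
\]
We write $\mu_t$ for the time marginals of a measure $\mu$ on path space. The next definition is the weak form of \eqref{PDE} for $\rho^\pm=\rho(\cdot,\{\pm1\})$.

\begin{defn}\label{d:PDE}
A curve $\rho\in C([0,\infty);\cP(\R^2_\pm))$ is a weak solution of \eqref{PDE} with initial datum $\rho^\circ$ if $\rho_0=\rho^\circ$ and, for all $T>0$ and $\varphi\in C^2_b(\R^2_\pm)$,
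\[
 \int_0^T\!\!\iint|x-x'|^{-1}\rho_t(dy)\rho_t(dy')\,dt<\infty
\]
and $\cW(\rho)=0$, where
\[
 \cW(\rho):=\int\varphi\,d(\rho_T-\rho_0)-\frac{\sigma^2}2\int_0^T\!\!\int\Delta\varphi\,d\rho_t\,dt
 -\ol\gamma\int_0^T\!\!\iint bb'K(x-x')\cdot\nabla\varphi(y)\,\rho_t(dy)\rho_t(dy')\,dt.
\]
\end{defn}

\begin{thm}[Mean-field limit]\label{t:mf}
Assume that $L^N_0$ converges narrowly in probability to a deterministic $\rho^\circ$. Then:
\begin{enumerate}[label=(\roman*)]
 \item\label{m:tight} the sequence $(L^N)$ is tight in $\cP(C([0,\infty);\R^2_\pm))$;
 \item\label{m:sol} if $L$ is the limit in distribution of a subsequence, then $(L_t)_{t\ge0}$ is a.s.\ a weak solution of \eqref{PDE} with initial datum $\rho^\circ$.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorem 5.4]{vMPS}. In the arXiv version of that paper the diffusion term is written as $\sigma\Delta$. The coefficient which It\^o's formula gives for \eqref{SDE} is $\frac12\sigma^2$.
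\end{rem}

\begin{proof}[Proof of Theorem \ref{t:mf}]
Fix $\alpha\in(2\ol\gamma/\sigma^2,1)$ and let $p:=2-\alpha$. For large $N$ the constant $\delta$ in \eqref{unif} is bounded away from $0$, so
\begin{equation}\label{CT}
 \frac1{N^2}\sum_{i\ne j}\E\int_0^T|X^{N,i}_t-X^{N,j}_t|^{-p}\,dt\le C_T,
\end{equation}
with $C_T$ independent of $N$.
\smallskip

\textbf{Proof of \ref{m:tight}.} By Jensen's inequality, exchangeability and \eqref{CT},
\[
 \E\int_0^T|\gamma_NF^1(\bX^N_t)|^p\,dt\le(N\gamma_N)^pC_T.
\]
By Lemma \ref{l:tight}, the paths $(X^{N,1},b^{N,1})$ are tight. For exchangeable random variables in a Polish space, tightness of the first variable is equivalent to tightness of the empirical measures \cite[Proposition 2.2(ii)]{Sznitman}. This proves \ref{m:tight}.
\smallskip

\textbf{Proof of \ref{m:sol}.} The curve $t\mapsto L_t$ is continuous, and $L_0=\rho^\circ$ a.s. For $m>0$, the functional $\mu\mapsto\int_0^T\!\iint(|x-x'|^{-p}\wedge m)\,d\mu_t\,d\mu_t\,dt$ is bounded and continuous, and its expectation at $L^N$ is at most $C_T+mT/N$. Letting $N\to\infty$ and then $m\to\infty$ gives
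\begin{equation}\label{CTL}
 \E\int_0^T\!\!\iint|x-x'|^{-p}\,dL_t\,dL_t\,dt\le C_T.
\end{equation}
This implies the integrability required in Definition \ref{d:PDE}.

Fix $T$ and $\varphi$. By It\^o's formula,
\[
 \cW(L^N)=\frac\sigma N\sum_{i}\int_0^T\nabla\varphi(X^{N,i}_t,b^{N,i})\cdot dB^i_t
 +(N\gamma_N-\ol\gamma)\int_0^T\!\!\iint bb'K(x-x')\cdot\nabla\varphi(y)\,dL^N_t\,dL^N_t\,dt.
\]
The first term has variance $O(1/N)$, and the last integral is bounded in $L^1(\P)$ by \eqref{CT}. Hence $\E|\cW(L^N)|\to0$.

For $\eta>0$, define $\cW_\eta$ like $\cW$ but with $K_\eta(x):=x/\max\{|x|,\eta\}^2$ in place of $K$. Then $\cW_\eta$ is bounded and continuous, and $|K(x)-K_\eta(x)|\le\eta^{p-1}|x|^{-p}\one_{\{x\ne0\}}$. By \eqref{CTL} and \eqref{CT}, with $C:=\ol\gamma\|\nabla\varphi\|_\infty C_T$ and the limit taken along the subsequence,
\[
 \E|\cW(L)|\le\E|\cW_\eta(L)|+C\eta^{p-1}=\lim_N\E|\cW_\eta(L^N)|+C\eta^{p-1}\le2C\eta^{p-1}.
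\]
Letting $\eta\to0$ gives $\cW(L)=0$ a.s.

This holds simultaneously for all rational $T$ and all $\varphi$ in a countable subset of $C^2_c(\R^2_\pm)$ which is dense for the $C^2$ norm. Every $\varphi\in C^2_b(\R^2_\pm)$ is a bounded pointwise limit of such functions, together with its first two derivatives. Dominated convergence and continuity in $T$ extend the identity to all $T$ and $\varphi$.
\end{proof}

\begin{thebibliography}{vMPS24}

\bibitem[CP16]{CP}
P.~Cattiaux and L.~P\'ed\`eches.
The 2-D stochastic Keller--Segel particle model: existence and uniqueness.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 13:447--463, 2016.

\bibitem[FJ17]{FJ}
N.~Fournier and B.~Jourdain.
Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes.
\emph{Ann. Appl. Probab.}, 27:2807--2861, 2017.

\bibitem[FT21]{FT}
N.~Fournier and Y.~Tardy.
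Collisions of the supercritical Keller--Segel particle system.
arXiv:2110.08490, 2021.

\bibitem[Gra90]{Graf}
G.~M.~Graf.
Asymptotic completeness for $N$-body short-range quantum systems: a new proof.
\emph{Comm. Math. Phys.}, 132:73--101, 1990.

\bibitem[McK69]{McKean}
H.~P.~McKean.
\emph{Stochastic Integrals}.
Academic Press, 1969.

\bibitem[RY99]{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem[Szn91]{Sznitman}
A.-S.~Sznitman.
Topics in propagation of chaos.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX--1989}, Lecture Notes in Math.~1464, pages 165--251. Springer, 1991.

\bibitem[Tar26]{Tardy}
Y.~Tardy.
Existence, uniqueness, Feller property and Dirichlet form of the Keller--Segel particle system up to blow up.
arXiv:2611.08207, 2026.

\bibitem[vMPS24]{vMPS}
P.~van Meurs, M.~A.~Peletier and T.~Slangen.
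Global existence and mean-field limit for a stochastic interacting particle system of signed Coulomb charges.
arXiv:2410.15855, 2024.

\bibitem[vMT26]{vMT}
P.~van Meurs and Y.~Tardy.
Strong well-posedness of a singular SDE for signed Coulomb particles.
arXiv:2605.16788, 2026.

\end{thebibliography}

\end{document}
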